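# Universal rates of total reflection in Fibonacci and other aperiodic multilayers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that aperiodic order of any kind turns a lossless multilayer into a total reflector, and we study how slowly this can happen. For a Fibonacci multilayer of order $l$, the transmittance integrated over a wavelength window is at most $C/\log l$, whatever two noncommuting cells it is built from. For suitable cells it is at least $c/\log l$. The participation ratio of the reflectivity approaches its maximum at the same worst-case rate. No inflation rule is needed for bounds of this kind. Any stack of $N$ layers in which no block is repeated $\kappa$ times in a row has integrated transmittance at most $C/\log\log\nu$, where $\nu=\log N/\log\kappa$. This improves to the optimal $C/\log\nu$ when the number of distinct blocks grows linearly with their length, as for primitive substitutions. The proofs rest on a quantitative, finite-size form of the Kotani–Remling theorem.

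## I. Introduction

Fibonacci superlattices [1] and their optical counterparts [2] are the standard setting for studying waves in aperiodic media. Domínguez-Adame and Maciá [3] found numerically that the overall X-ray reflectivity of a Fibonacci multilayer (FM), measured by a participation ratio, grows with the number of layers, while that of periodic approximants saturates. Rigorous work on related problems has followed two routes. The first uses the trace map [4]. It shows that the Fibonacci tight-binding spectrum has zero measure [5] and describes its fractal structure [6], and it has been extended to continuum and Sturmian models [7]. It is, however, tied to special sequences. The second route is general. Kotani [8] and Remling [9], the latter building on Breimesser and Pearson [10], showed that a finitely valued potential with absolutely continuous spectrum is eventually periodic; Ref. [11] gives a continuum version. Bruneau, Jakšić, Last and Pillet [12] showed that the energy-integrated transmission of a chain tends to zero exactly when such spectrum is absent. These general theorems concern the infinite system and give no rate.

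In this letter we have two purposes. The first is to prove that the overall reflectivity studied in Ref. [3] grows to its largest possible value, and to find the exact worst-case rate over all FMs. The second is to obtain a rate for arbitrary finite stacks, assuming only that they avoid long repetitions. To our knowledge, no bound of either kind was known. Sum rules limit how good a mirror of given thickness can be [13], whereas our results limit how poor an aperiodic mirror can be.

We fix a finite list of at least two kinds of layers $a$, two of which are called A and B. They have thicknesses $d_a>0$ and pairwise distinct, real, nondispersive indices $n_a>0$. Lengths are measured in units such that $\min n_ad_a=1$. A stack is a word $w=w_1\cdots w_N$, placed in vacuum and illuminated normally with wave number $k=2\pi/\lambda$. Its transfer matrix is $M_w=M_{w_N}\cdots M_{w_1}$, and its transmittance is $T=1-R$, where

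$$
M_a=\begin{pmatrix}\cos\theta_a&n_a^{-1}\sin\theta_a\\-n_a\sin\theta_a&\cos\theta_a\end{pmatrix},\qquad \theta_a=kn_ad_a,\qquad T=\frac{4}{\|M_w\|^2+2}.\tag{1}
$$

Here $\|M\|^2$ is the sum of the squared moduli of the entries. We also fix a window $0<\lambda_1\le\lambda\le\lambda_2$ of width $\Lambda>0$, and call $J$ the corresponding interval of $k$. Throughout, $C$ and $c$ denote positive constants that depend only on the list of layers and on the window.

The integrated transmittance and the participation ratio of Ref. [3] are $\mathcal T=\int T\,d\lambda$ and $P=(\int R\,d\lambda)^2/\int R^2d\lambda$, with integrals over the window. Since $0\le R\le1$, and $R$ and $T$ have the same variance,

$$
0\le\int T^2d\lambda-\frac{\mathcal T^2}{\Lambda}\le\Lambda-P\le\mathcal T.\tag{2}
$$

Periodic approximants provide the point of comparison. Let a cell $y$ be repeated $K$ times. In a pass band, where $\frac12\operatorname{tr}M_y=\cos\varphi$, one has the classical formula $T^{-1}-1=(T_y^{-1}-1)\sin^2K\varphi/\sin^2\varphi$. Thus $T$ keeps oscillating with undiminished amplitude as $K$ grows. By (2), $P$ stays away from $\Lambda$ whenever the window overlaps a pass band.

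Aperiodic stacks behave differently. Given two words $u,v$ with $uv\ne vu$, called cells, the FM of order $l$ is the word $S_l$ defined by $S_0=v$, $S_1=u$ and $S_{j+1}=S_jS_{j-1}$. (Commuting cells give a periodic stack.) Reference [3] treats $u=\mathrm A$, $v=\mathrm B$. We shall prove three statements.

**(i)** *For all sufficiently large $l$,*

$$
\frac{c}{\log l}\le\sup_{u,v}\,[\Lambda-P(S_l)]\le\sup_{u,v}\,\mathcal T(S_l)\le\frac{C}{\log l}.\tag{3}
$$

*The lower bound is reached with cells of at most $C(\log l)^2$ layers A and B.*

**(ii)** *Let $\kappa\ge2$ be an integer, and let $w$ be any stack in which no block is repeated $\kappa$ times in a row. If $\nu=\log N/\log\kappa\ge16$, then*

$$
\Lambda-P\le\mathcal T\le\frac{C}{\log\log\nu}.\tag{4}
$$

*Hence $\kappa=N^{o(1)}$ forces $\mathcal T\to0$. For no fixed $\epsilon>0$ does $\kappa\le N^\epsilon$ force it.*

**(iii)** *If, in addition, $w$ contains at most $\kappa L$ different blocks of each length $L$, then*

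$$
\Lambda-P\le\mathcal T\le\frac{C}{\log\nu},\tag{5}
$$

*and the right-hand side cannot be replaced by $o(1/\log\nu)$.*

Every aperiodic sequence generated by a primitive substitution satisfies both hypotheses with a fixed $\kappa$ [14]. The Thue–Morse, period-doubling and Tribonacci multilayers, for example, all obey $\mathcal T=O(1/\log\log N)$.

The idea behind the upper bounds is as follows. Add a weak absorption and then reduce it gradually. The mean reflectivity can only grow, and it cannot exceed one, so over most ranges of absorption length it is almost constant. We show that on such scales, if the stack transmits appreciably, each layer is determined by the preceding ones. A stack without long repetitions cannot be predictable on so many scales.

We begin with the wave equation at a complex wave number $z=k+i\eta$, $\eta\ge0$. It reads $U'=zV$, $V'=-zn^2U$, with $U$ and $V$ continuous in the depth. Define the amplitudes $\alpha=(U-iV)/2$ and $\beta=(U+iV)/2$, which in vacuum describe waves moving to the right and to the left. The flux $\Phi=|\alpha|^2-|\beta|^2=\operatorname{Im}(\bar UV)$ satisfies

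$$
\Phi'=-\eta\,e,\qquad e=n^2|U|^2+|V|^2.\tag{6}
$$

The Wronskian $\alpha\tilde\beta-\tilde\alpha\beta$ of two solutions is constant.

Number the interfaces $0,\dots,N$. Let $r_x(z)$ be the ratio $\beta/\alpha$ at interface $x$ for the solution with $\beta(N)=0$, so that $R=|r_0|^2$. For $o\le x$ and $|\rho|<1$, let $q^\rho_{o,x}(z)$ be the ratio $\tilde\alpha/\tilde\beta$ at $x$ for the solution with $(\tilde\alpha,\tilde\beta)=(\rho,1)$ at $o$. This is the reflection coefficient seen when looking back from $x$, with a mirror $\rho$ placed at $o$. By (6), both functions are analytic and of modulus less than one for $\eta\ge0$.

Normalize the first solution by $\alpha(o)=1$, and write $q=q^\rho_{o,x}$. The Wronskian gives $\alpha(x)\tilde\beta(x)(1-qr_x)=1-\rho r_o$, and (6) gives $|\tilde\beta(x)|^2(1-|q|^2)\ge1-|\rho|^2$. Therefore

$$
|\alpha(x)|^2\,\frac{1-|\rho|^2}{|1-\rho r_o|^2}\le\frac{1-|q|^2}{|1-qr_x|^2},\tag{7}
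$$

with equality for real $z$. The case $o=0$, $x=N$, $\rho=0$ shows that a stack and its reverse have the same $T$. For $\rho=0$ we also obtain

$$
|\alpha(x)|^2\le g_{o,x},\qquad g_{o,x}=\operatorname{Re}\frac{1+q^0_{o,x}r_x}{1-q^0_{o,x}r_x},\tag{8}
$$

where $g_{o,x}$ is a positive harmonic function of $z$.

For $\eta>0$, distant layers have little influence, as in Weyl's theory of nested circles. Take two solutions on a common run of $L$ layers, both with $\alpha=1$ at the front and nonnegative flux at the back. Their Wronskian has modulus $|\beta-\tilde\beta|_{\rm front}=\frac12|U\tilde V-\tilde UV|\le(e+\tilde e)/4n$ at every depth. Multiply by $n$ and integrate over the run. By (6), the integrals of $e$ and $\tilde e$ are at most $1/\eta$, so

$$
|\beta-\tilde\beta|_{\rm front}\le\frac1{2\eta L}.\tag{9}
$$

The mirror image of this estimate applies to the coefficients $q$.

In particular, we may compare with a wave travelling to the right inside the layer $a=w_{x+1}$. This gives $|r_x(z)-f_a|\le1/2\eta$, where $f_a=(1-n_a)/(1+n_a)$. The numbers $f_a$ are distinct and lie in $(-1,1)$. We can therefore fix $H\ge2$, depending only on the indices, such that

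$$
|r_x(iH)|\le1-\frac1{2H},\qquad |r_x(iH)-r_{x'}(iH)|\ge\frac1H\quad\text{if }w_{x+1}\ne w_{x'+1}.\tag{10}
$$

It follows that $g_{o,x}(iH)\le4H$.

We average over wave numbers with the Poisson kernel $\Pi_s(k)=s/\pi(k^2+s^2)$, writing

$$
\langle F\rangle_\eta=\int\Pi_{H-\eta}(k)\,F(k+i\eta)\,dk,\qquad 0\le\eta\le1.
$$

We use the following standard facts. The kernels satisfy $\Pi_s*\Pi_{s'}=\Pi_{s+s'}$. A bounded harmonic function equals its Poisson integral over any lower horizontal line, and a positive harmonic function is at least that integral. For bounded analytic $F$, the mean $\langle|F|^2\rangle_\eta$ is nonincreasing in $\eta$, and $\langle\log|F|\rangle_\eta\ge\log|F(iH)|$. We define

$$
\delta=\langle T\rangle_0,\qquad G_o(s)=\langle|r_o|^2\rangle_{1/s}\quad(s\ge1).
$$

The function $G_o$ is nondecreasing and takes values in $[0,1]$. Since $\mathcal T\le C\delta$, it suffices to bound $\delta$.

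Two consequences of (8) will be needed. First, let $D_{o,x}=\Phi(o)-\Phi(x)$ be the flux lost by the solution normalized above. For $\eta\le1$, Eq. (1) shows that $e$ inside a layer is at most $C$ times the value of $|\alpha|^2$ at its front. Equations (6) and (8), with $\langle g\rangle_\eta\le4H$, then give

$$
\langle D_{o,x}\rangle_\eta\le C\eta\,(x-o).\tag{11}
$$

Second, flux conservation and (8) give $T^2\le T\le(1-|r_o|^2)g_{0,o}$ on the real axis, for every $o$. Let $\tilde T(z)$ be the Poisson integral of $T$, so that $0<\tilde T\le1$ and $\langle\tilde T\rangle_\eta=\delta$. The Cauchy–Schwarz inequality yields

$$
\tilde T(z)^2\le\big(1-|r_o(z)|^2\big)\,g_{0,o}(z)\le2\big(1-|r_o(z)|\big)\,g_{0,o}(z).\tag{12}
$$

We now come to the main estimate, which compares the reflections seen forwards and backwards from one interface. It replaces the limit theorem of Ref. [10] by an inequality valid at finite size. Let $x-o\ge L$ and $0<\eta'<\eta\le1$. Fix a point $z=k+i\eta$, choose the constant mirror $\rho=\overline{r_o(z)}$, and put $q=q^\rho_{o,x}$.

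Multiply (7) by $1-|r_x|^2$, use $|\alpha(x)|^2(1-|r_x|^2)=1-|r_o|^2-D_{o,x}$, and subtract both sides from one. The identity $|1-qr|^2-(1-|q|^2)(1-|r|^2)=|r-\bar q|^2$ gives

$$
\frac{|r_x-\bar q|^2}{4}\le\frac{|r_x-\bar q|^2}{|1-qr_x|^2}\le\frac{|r_o-\bar\rho|^2+D_{o,x}}{(1-|\rho|)^2}
$$

throughout the upper half plane. Average this over the line of height $\eta'$, with the kernel $\Pi_{\eta-\eta'}$ centred at $k$, and denote that average by $[\,\cdot\,]_z$. The function $r_x-\bar q$ is bounded and harmonic, and $[r_o]_z=r_o(z)=\bar\rho$. Hence

$$
(1-|r_o(z)|)^2\,|r_x(z)-\overline{q(z)}|^2\le4\Big(\big[|r_o|^2\big]_z-|r_o(z)|^2+[D_{o,x}]_z\Big).
$$

By (9), $q(z)$ differs by at most $1/2\eta L$ from $\hat q(z)$, where $\hat q=q^0_{x-L,x}$ depends only on the $L$ layers preceding $x$. We replace $q$ by $\hat q$ and then average over $k$. The result is

$$
\big\langle(1-|r_o|)^2|r_x-\overline{\hat q}|^2\big\rangle_\eta\le8\big[G_o(1/\eta')-G_o(1/\eta)\big]+C\eta'(x-o)+\frac1{2\eta^2L^2}.\tag{13}
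$$

Given integers $L\ge Q\ge2$, call an interface $x<N$ *$L$-calm* if some interface $o\le x-L$ satisfies

$$
G_o\big(Q(x-o)\big)-G_o(L/Q)\le1/Q.\tag{14}
$$

The following prediction rule is a quantitative counterpart of Remling's oracle theorem [9].

*There is a constant $C_1\ge1$ such that, if $Q\ge\exp(C_1/\delta)$, any two $L$-calm interfaces preceded by the same $L$ layers are followed by the same layer.*

To prove it, let $x$ be $L$-calm, and take $\eta=Q/L$ and $\eta'=1/[Q(x-o)]$. The right-hand side of (13) is then at most $C/Q$. By (12) and Hölder's inequality,

$$
\big\langle\tilde T\,|r_x-\overline{\hat q}|^{1/2}\big\rangle_\eta\le\langle2g_{0,o}\rangle_\eta^{1/2}\,(C/Q)^{1/4}\le CQ^{-1/4}.
$$

The origin $o$ no longer appears in this bound. A second $L$-calm interface $x'$ with the same $L$ preceding layers obeys it with the same $\hat q$ and $\eta$. Thus $F=(r_x-r_{x'})/2$ satisfies $\langle\tilde T|F|^{1/2}\rangle_\eta\le CQ^{-1/4}$.

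Suppose that the following layers differ. Apply Jensen's inequality with the weight $\tilde T/\delta$, and then use $\tilde T\le1$, $|F|\le1$ and (10):

$$
\langle\tilde T|F|^{1/2}\rangle_\eta\ge\delta\exp\frac{\langle\tilde T\log|F|\rangle_\eta}{2\delta}\ge\delta\exp\frac{\langle\log|F|\rangle_\eta}{2\delta}\ge\delta\,(2H)^{-1/(2\delta)}.
$$

Hence $Q\le C\delta^{-4}(2H)^{2/\delta}$, which is less than $\exp(C_1/\delta)$ for a suitable $C_1$. This proves the rule. From now on we set $Q=\lceil\exp(C_1/\delta)\rceil$, so that

$$
\mathcal T\le C/\log Q.\tag{15}
$$

It remains to show that $Q$ is large. Say that the stack has an *$(L,L')$-fork* if two interfaces $x,x'\le L'$ are preceded by the same $L$ layers and followed by different ones. If $L\ge Q$, one of the two is not $L$-calm. Taking $o=0$ in (14), we see that $G_0$ increases by more than $1/Q$ over the range $[L/Q,\,QL']$. Since $0\le G_0\le1$, *there cannot be $Q$ forks with $L\ge Q$ whose ranges do not overlap.*

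This already shows that $\mathcal T\to0$ along every infinite sequence that is not eventually periodic. Such a sequence has a fork for each $L$, since otherwise $L$ consecutive layers would always determine the next one. Its long prefixes therefore contain arbitrarily many forks with nonoverlapping ranges, for any given $Q$.

Consider now an FM with arbitrary cells, and let $L_j$ be the length of $S_j$. The words

$$
S_{j+1}S_j=S_j\,S_{j-1}S_j\qquad\text{and}\qquad S_jS_{j+1}=S_j\,S_jS_{j-1}
$$

have equal length and begin with $S_j$. They are different, by induction from $uv\ne vu$. Both occur in $S_{j+3}=S_{j+1}S_jS_{j+1}$. Hence $S_l$ has an $(L_j,5L_j)$-fork for $2\le j\le l-3$.

Put $m=2\lceil\log_2(5Q^2)\rceil$. Since $L_2\ge2$ and $L_{j+2}\ge2L_j$, the forks with $j=m,2m,\dots,Qm$ would have $L_j\ge Q$ and nonoverlapping ranges. Therefore $l<Qm+3$, and (15) gives the upper bound in (3).

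Under the hypotheses of (iii), there is an $(L,\kappa^2L)$-fork whenever $N\ge\kappa^2L$. Indeed, two of the blocks of length $L$ that start at the interfaces $0,\dots,\kappa L$ coincide, say those at $i<i'$. Extend their agreement as far to the right as possible. The resulting segment starts at $i$ and has period $i'-i$, so it ends before $i+\kappa(i'-i)\le\kappa^2L$. The agreement thus ends in a mismatch, which is the required fork.

The choices $L=Q(\kappa Q)^{2j}$, $0\le j<Q$, have nonoverlapping ranges. It follows that $N<(\kappa Q)^{2Q}$, so $\nu<2Q(1+\log_2Q)$. Together with (15), this proves (5).

A general stack need not have many forks near its front, so for (4) we use all origins and both directions. Let $\Gamma_o(s)\in[0,2]$ be the sum of $G_o(s)$ and the corresponding quantity for the reversed stack at the same interface. The reversed stack has the same $\delta$ and obeys its own prediction rule.

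Call a segment $I$ of $|I|\ge1$ layers *$j$-quiet* if $\Gamma_o(Q|I|)\le j/Q$ at every interface $o$ of $I$, including its ends. Let $\mathcal F_j$ consist of the words carried by $j$-quiet segments, the single letters and the empty word, and let $Z_j$ be its size. Subsegments of a $j$-quiet segment are $j$-quiet. No segment is $(-1)$-quiet and the whole stack is $2Q$-quiet, so $Z_{-1}\le C$ and $Z_{2Q}\ge N$. We claim that

$$
\kappa Z_{j+1}\le(\kappa Z_j)^{9Q^2}.\tag{16}
$$

Let $I$ be $(j+1)$-quiet but not $j$-quiet. Let $m\le|I|$ be the least positive integer such that $\Gamma_o(Qm)>j/Q$ for some interface $o$ of $I$, and fix that $o$. All subsegments of $I$ shorter than $m$ are $j$-quiet. Counting the prefixes of one of length $m-1$ gives $m\le Z_j$.

Set $L=Q^2m$ and $Y=Z_j^{2Q^2}$, so that $L\le Y$. Every block of $I$ of length at most $L$ can be cut into $2Q^2$ pieces, possibly empty, of length at most $\max(1,m-1)$. It is therefore one of the at most $Y$ products of $2Q^2$ members of $\mathcal F_j$.

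The interface $o$ divides $I$ into two arms. If an interface $x$ of the right arm satisfies $x\ge o+L$ and $x<N$, then

$$
G_o\big(Q(x-o)\big)-G_o(L/Q)\le\Gamma_o(Q|I|)-\Gamma_o(Qm)<1/Q,
$$

so $x$ is $L$-calm. After its first $L$ layers, the arm is thus generated by the prediction rule. That rule depends on $L$ and on the stack, but not on $I$ or $o$.

The length $s$ of the arm is less than $\kappa Y$. This is clear if $s<L+Y$. Otherwise, two of its blocks of length $L$ coincide, at offsets $0\le i<i'\le Y$. By the rule, the arm has period $i'-i$ from offset $i$ onwards, and so $s<i+\kappa(i'-i)\le\kappa Y$.

For given $m$, the arm is determined by its length and its first $\min(s,L)$ layers, which leaves at most $\kappa Y^2$ possibilities. The same holds for the left arm. Hence $Z_{j+1}\le Z_j+Z_j\kappa^2Y^4$, which implies (16). Iterating (16) gives $\nu\le C(9Q^2)^{2Q+1}$. Thus $\log\log\nu\le C\log Q$, and (15) proves (4).

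We turn to the lower bounds. We shall construct two different cells whose matrices agree to within $e^{-c/h}$ on an interval of width $2h$, and show that their FM remains transparent on a fixed fraction of that interval for $e^{c'/h}$ generations. The first step adapts the pigeonhole method for polynomials with coefficients $0,\pm1$ that are small on an arc; see Borwein and Erdélyi [15]. The second is a finite-size expression of the known thickness of the Fibonacci spectrum at weak coupling [16].

We first need to know that wave numbers close to band edges are rare. For any nonempty word $y$, let $\chi=\frac12\operatorname{tr}M_y$. Then, uniformly in $y$,

$$
\big|\{k\in J:\ |1-\chi(k)^2|\le\sigma^2\}\big|\le C\sigma\qquad(0<\sigma\le1).\tag{17}
$$

To see this, note that the flux strictly decreases when $\eta>0$, so $M_y(z)$ has no eigenvalue of modulus one there. Its smaller eigenvalue $\zeta(z)$ is thus analytic, with $|\zeta|<1$. At $z=iH$, conjugation by $\operatorname{diag}(1,i)$ makes all entries of each $M_a$ positive, with diagonal entries at least $\cosh H$. Hence $0<\zeta(iH)\le e^{-H}$.

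The positive harmonic function $\operatorname{Re}(1+\sigma-\zeta^2)^{-1}$ is therefore at most $2$ at $iH$. Since $|1-\zeta^2|\le2|1-\chi^2|^{1/2}$, its lower limit as $\eta\to0$ is at least $1/(9\sigma)$ on the set in (17). Fatou's lemma, applied to $\langle\,\cdot\,\rangle_\eta$, proves (17).

To construct the cells, choose an interval inside $J$ on which $\sin\theta_A$ and $\cos\theta_B$ do not vanish. At consecutive points where $p\theta_A\in\pi\mathbb Z$, the trace of $M_{\mathrm A^p\mathrm B}$ equals $\pm2\cos\theta_B$ with opposite signs. For a large fixed integer $p$, it therefore vanishes at some $k_0$ in that interval. By the Cayley–Hamilton theorem, the words $X=(\mathrm A^p\mathrm B)^2$ and $X'=(\mathrm B\mathrm A^p)^2$ both have matrix $-1$ at $k_0$. The blocks

$$
X_0=XX'\mathrm A,\qquad X_1=X'X\mathrm A
$$

are different and of equal length. Their matrices differ by $O(|k-k_0|^2)$, and both equal $M_A$ at $k_0$.

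Near $k_0$, the matrix $M_{X_0}$ can be diagonalized analytically, with eigenvalues $e^{\pm i\varphi(k)}$ and $\varphi$ real on the real axis. Moreover $\varphi'(k_0)\ne0$. Otherwise $\varphi$ would be real at some point with $\eta>0$, giving an eigenvalue of modulus one.

Let $t=\lceil8\log_2l\rceil$, $K=25t^2$ and $h=\epsilon_0/t$, with $\epsilon_0\le1$ to be fixed. Consider the $2^K$ words $y$ made of $K$ blocks $X_0$ or $X_1$. In the diagonalizing basis, the matrix of each block has operator norm at most $e^{|\operatorname{Im}\varphi|}+Ch^2$ on the disc $|z-k_0|\le2h$. Consequently

$$
\|M_y(z)\|\le Ce^{C\epsilon_0t}\ \text{ on the disc},\qquad\|M_y(k)-M_{X_0}(k)^K\|\le C\epsilon_0^2\ \text{ at its real points}.\tag{18}
$$

Fix $\epsilon_0$ so small that, for large $l$, the entries of $M_y$ have modulus at most $2^t$ on the disc, and $|\frac12\operatorname{tr}M_y-\cos K\varphi|\le\frac14$ at its real points.

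Expand the four entries of $M_y$ in powers of $(z-k_0)/2h$. The coefficients are real and, by Cauchy's estimate, lie in $[-2^t,2^t]$. Divide this range into at most $2^{3t}$ intervals of length $2^{-t}$. Classify each word by the intervals that contain the first $2t$ coefficients of its four entries. There are at most $2^{24t^2}<2^K$ classes, so two different words $u,v$ share a class. For $|k-k_0|\le h$, their entries differ by at most

$$
\sum_{i<2t}2^{-t}2^{-i}+\sum_{i\ge2t}2^{t+1}2^{-i}\le6\cdot2^{-t}.\tag{19}
$$

These are our cells. They have the same length $\mu\le C(\log l)^2$ and are different, so $uv\ne vu$.

We treat the slightly more general recursion $S_{j+1}=S_j^{\,b}S_{j-1}$, with any integer $b\ge1$; the FM is the case $b=1$. Write $M_j=M_{S_j}$ and $\chi_j=\frac12\operatorname{tr}M_j$. The commutators satisfy $[M_{j+1},M_j]=[M_{j-1},M_j]M_j^b$, so their determinant is independent of $j$. This is the invariant of the trace map [4]. By (18) and (19), its modulus is at most $C2^{-2t}$ for real $k$ with $|k-k_0|\le h$.

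A matrix in $SL(2,\mathbb R)$ with half trace $\cos\psi\in(-1,1)$ has the form $\cos\psi+E\sin\psi$, with $E^2=-1$. It acts on the hyperbolic upper half plane as a rotation about a centre. If two such matrices have centres at distance $\Delta$, a common conjugation brings their generators, up to signs, to

$$
E=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad E'=\begin{pmatrix}0&e^\Delta\\-e^{-\Delta}&0\end{pmatrix}.
$$

Direct multiplication then gives

$$
|\det[M,M']|=4\sin^2\psi\,\sin^2\psi'\,\sinh^2\Delta,\qquad\big|\tfrac12\operatorname{tr}(M'M^b)\big|\le\cosh\Delta.\tag{20}
$$

Since $Kh\to\infty$ and $\varphi'(k_0)\ne0$, the set where $|k-k_0|\le h$ and $|\cos K\varphi|\le\frac12$ has measure at least $h/2$ for large $l$. Put $\sigma=2^{-t/4}\le l^{-2}$, and remove the points where $|1-\chi_j^2|\le\sigma^2$ for some $j\le l$. By (17), this removes measure at most $C/l$. The remaining set $\Omega\subset J$ has measure at least $h/4$.

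Fix $k\in\Omega$. The matrices $M_0$ and $M_1$ are bounded, and $|\chi_0|,|\chi_1|\le\frac34$. They are thus rotations whose centres lie within distance $C$ of the point $i$. Suppose that $1-\chi_{j-1}^2$ and $1-\chi_j^2$ exceed $\sigma^2$. By (20), the distance $\Delta_j$ between the centres of $M_{j-1}$ and $M_j$ satisfies

$$
\sinh\Delta_j\le C2^{-t}/\sigma^2=C\sigma^2.
$$

It follows that $\chi_{j+1}^2-1\le\sinh^2\Delta_j\le\sigma^2$ for large $l$. If $j<l$, the definition of $\Omega$ then forces $1-\chi_{j+1}^2>\sigma^2$, and the induction continues.

Thus $M_l$ is a rotation whose centre lies within distance $C+Cl\sigma^2$ of $i$. Its norm is bounded, and (1) gives

$$
T\ge c\ \text{ on }\Omega,\qquad|\Omega|\ge c/\log l,\tag{21}
$$

uniformly in $b$. For $b=1$ we already know that $\mathcal T\le C/\log l$. Equation (2) now yields $\Lambda-P\ge c/\log l-C/(\log l)^2$, which completes the proof of (i).

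The same stacks prove the optimality claims in (ii) and (iii). As a word in the two symbols $u$ and $v$, $S_l$ is a standard Sturmian word. It has at most $L+1$ blocks of length $L$, and none is repeated $b+3$ times in a row [17]. A block of $L$ layers is fixed by its offset within a cell and by at most $L/\mu+2$ cells, so the stack has at most $L+3\mu$ such blocks.

If a block of $s$ layers is repeated $\kappa$ times, the repetition contains at least $\kappa s/\mu-2$ whole cells. These form a sequence of period $s$, and therefore $\kappa<(b+5)\mu$. Both hypotheses thus hold with $\kappa=(b+5)\mu$.

For $b=1$ and $l\to\infty$, we have $\log\nu\sim\log l$, so (21) shows that (5) is optimal. For fixed large $l$ and $b\to\infty$, we have $N\ge b^{l-1}$, and hence eventually $\kappa\le N^{2/l}$, while $\mathcal T\ge c/\log l$. Choosing $l\ge2/\epsilon$ proves the last assertion of (ii).

In conclusion, the growth of overall reflectivity observed in Ref. [3] continues all the way to $P=\Lambda$. A long enough FM therefore surpasses any fixed periodic approximant that has a pass band in the window. The effect is due to aperiodicity alone, and needs neither quasiperiodicity nor self-similarity. Indeed, FMs with suitable cells are, up to constants, the poorest mirrors allowed by (5).

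Our bounds describe the worst case, and their constants are too large to guide the design of short stacks. A fixed pair of cells may converge much faster, as the power laws found numerically for Fibonacci chains suggest [18]. We have not proved that $P$ increases at every step, and we do not know whether (4) can be improved to (5) without the hypothesis on the number of blocks. As for applications, the wavelengths with $R<1-\epsilon$ occupy a set of measure at most $\mathcal T/\epsilon$. In the absence of absorption, selective reflection by an aperiodic multilayer is thus a finite-size effect. Sufficiently thick stacks reflect almost the whole window, as has been proposed for random multilayers [19].
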